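\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\ed}{\boldsymbol{e}_d}
\newcommand{\dd}{\mathtt{d}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[A sharp Hopf--Oleinik lemma]{A sharp Hopf--Oleinik lemma for double divergence form equations with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

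\begin{abstract}
We prove a boundary point lemma for supersolutions of uniformly elliptic equations in double divergence form, in Lipschitz domains and with measurable leading coefficients. The lower bound at a point is governed by the mean oscillation of the coefficients and the flatness of the boundary on balls centered at that point. We also compute the boundary decay rate up to a quadratic error. Under a square-Dini hypothesis this gives a necessary and sufficient condition for the Hopf--Oleinik lemma, and examples show that the hypothesis is sharp.
\end{abstract}
\maketitle

\section{Introduction and main results}

A positive superharmonic function $u$ in a smooth bounded domain $\Omega\subset\bR^d$ cannot tend to zero at the boundary faster than $\dd(x)=\dist(x,\partial\Omega)$. This is the boundary point principle of Zaremba, Hopf and Oleinik. At a point $x_0\in\partial\Omega$ with inner normal $\nu$ it reads
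\begin{equation}\label{hop1}
\liminf_{t\searrow0}\,u(x_0+t\nu)/t>0,
\end{equation}
and its global form is
\begin{equation}\label{hop2}
u\ge c_0\dd\quad\text{in }\Omega .
\end{equation}
We study these properties for the double divergence form, or stationary Fokker--Planck--Kolmogorov, operator
\[
L^*u=D_{ij}(a^{ij}u)-D_i(b^iu)+cu,
\]
the formal adjoint of $L=a^{ij}D_{ij}+b^iD_i+c$. The monograph \cite{BKRS} is a general reference.

Solutions of $L^*u=0$ are no smoother than $\bA=(a^{ij})$. For measurable $\bA$, nonnegative solutions are Muckenhoupt weights \cite{Ba,FS}, and they may be unbounded or vanish at interior points. If $\bA$ has Dini mean oscillation (DMO), they are continuous and satisfy the Harnack inequality \cite{DK,DEK,DKL}, and they are differentiable on their zero set \cite{CDKK}.

The boundary point principle for $L^*$ is due to Dong, Kim and Sirakov \cite{DKS}. They proved \eqref{hop1} and \eqref{hop2} for continuous supersolutions when
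\begin{equation}\label{dks}
\partial\Omega\in C^{1,\alpha},\qquad \bA\in\mathrm{DMO}(\Omega),\qquad \bb\in L^{p_0},\quad c\in L^{p_0/2},\quad p_0>d,
\end{equation}
and they showed by an example that continuity of $\bA$ is not enough. To our knowledge this is the best result available for $L^*$.

More is known for other operators; see the survey \cite{AN22}. For non-divergence equations in convex domains the $C^{1,\mathrm{Dini}}$ condition is necessary and sufficient \cite{AN16}, and quantitative bounds in $C^1$ domains are proved in \cite{TL}. For divergence form equations, a normal of Dini mean oscillation suffices \cite{DJV}. For the Laplacian above a Lipschitz graph there is the integral test of Burdzy \cite{Bu,Ga}. Asymptotic formulas with an explicit exponential factor were obtained by Kozlov and Maz'ya \cite{KM,Ko} at boundary points, for divergence form equations with small oscillation. Maz'ya and McOwen \cite{MM} obtained one for $L^*$ at an interior point, assuming that the supremum of $|\bA-\mathbf I|$ over annuli is square-Dini.

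\smallskip
We now state our assumptions. Let $d\ge2$, and let $\Omega$ be a bounded Lipschitz domain with Lipschitz constant $N_0\ge1$, normalized by $\diam\Omega\le2$. Let $\cS$ be the set of symmetric matrices with eigenvalues in $[\lambda,\Lambda]$, where $\lambda>0$, and let $\bA:\Omega\to\cS$ be measurable. Put $\fb_r=r|\bb|+r^2|c|$ and, for $y\in\overline\Omega$,
\begin{align*}
\omega(y,r)&=\inf_{M\in\cS}\,r^{-d}\int_{\Omega\cap B_r(y)}\bigl(|\bA-M|+\fb_r+\fb_r^{\,q}\bigr),\\
\beta(y,r)&=\inf_{\Pi\text{ a half-space}}r^{-d}\,|B_r(y)\cap(\Omega\,\triangle\,\Pi)|.
\end{align*}
Throughout the paper one of the following is assumed.
\begin{itemize}
\item[(H1)] $q=d$ and $\bb,c\in L^d(\Omega)$.
\item[(H2)] $q=1$ and $\displaystyle\lim_{r\to0}\,\sup_{y\in\overline\Omega}\int_0^r\omega(y,s)\frac{ds}s=0$.
\end{itemize}
Condition (H1) places no restriction on $\bA$. Condition (H2) holds if $\bA\in\mathrm{DMO}$ and $\bb,c$ lie in the Kato classes, and in particular under \eqref{dks}.

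By a \emph{supersolution} we mean a function $u\ge0$, not a.e.\ zero, such that $(1+|\bb|+|c|)u\in L^1_{\rm loc}(\Omega)$ and $\int uL\phi\le0$ for all $0\le\phi\in C^2_c(\Omega)$. In case (H2) we also require $u$ to be locally bounded. The nonnegative nontrivial supersolutions of \cite{DKS} have these properties. We write
\[
u_\rho(y)=\fint_{B_\rho(y)}u\quad(\rho>0),\qquad u_0(y)=\liminf_{\rho\to0}u_\rho(y),
\]
so that $u_0=u$ at points of continuity.

\begin{theorem}\label{thm1}
There is $C=C(d,\lambda,\Lambda,N_0)$ with the following property. For every supersolution $u$ there is $c_0>0$ such that
\begin{equation}\label{main1}
u_\rho(y)\ge c_0\,\dd(y)\exp\Bigl(-C\int_\rho^1\bigl(\omega(y,r)+\beta(y,r)\bigr)\frac{dr}r\Bigr)
\end{equation}
for all $y\in\Omega$ and $0\le\rho\le\dd(y)/2$.
\end{theorem}

To describe the behavior at one boundary point, choose coordinates with
\begin{equation}\label{graph}
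\Omega\cap B_R=\{x_d>f(x')\}\cap B_R,\qquad f(0)=0,\qquad \Lip f\le N_0,\qquad R\le1 .
\end{equation}
Balls in $\bR^{d-1}$ are denoted by $B'_r$. We say that \emph{the Hopf lemma holds at $0$ in the mean} if every supersolution satisfies $\liminf_{t\searrow0}u_\rho(t\ed)/t>0$ with $\rho=\dd(t\ed)/2$. It \emph{holds pointwise} if the same is true with $\rho=0$.

\begin{corollary}\label{cor1}
\textup{(i)} If $\sup_{y\in\Omega}\int_0^1(\omega+\beta)(y,r)\,dr/r<\infty$, then $u_0\ge c_0\dd$ for every supersolution $u$. This applies under \textup{(H2)} in $C^{1,\mathrm{Dini}}$ domains, and more generally in $C^1$ domains whose normal has Dini mean oscillation.

\textup{(ii)} If $\int_0^1\omega(0,r)\,dr/r<\infty$ and $\int_{B'_R}f^+|x'|^{-d}dx'<\infty$, then the Hopf lemma holds at $0$ in the mean. Under \textup{(H2)} it holds pointwise.
\end{corollary}

Part (i) contains the boundary point lemma of \cite{DKS}. In part (ii), under (H1), the matrix $\bA$ is merely measurable and the Dini condition is imposed at a single point. Since supersolutions restrict to subdomains, (ii) is an interior condition on the domain.

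Dini conditions ignore cancellation and cannot be necessary. Our second theorem identifies the quantity that determines the decay. Fix a smooth nonincreasing function $\Upsilon$ on $[0,\infty)$ with $\Upsilon(0)>0$ and $\Upsilon=0$ on $[\frac1{16},\infty)$. For a positive definite matrix $M$, let $\psi_{M,r}$ be the probability density on $\bR^d$ proportional to $\Upsilon(r^{-2}(\tr M)M^{-1}x\cdot x)$. It is supported in $\overline B_{r/4}$. Set
\[
\Psi(s)=\begin{cases}s^2,&0\le s\le1,\\ s^q,&s\ge1,\end{cases}
\qquad
[f]_r^2=\int_{B'_r}\!\int_{B'_r}\frac{|f(x')-f(z')|^2}{|x'-z'|^d}\,dx'dz'.
\]
Let $r\mapsto M(r)\in\cS$ be any measurable function, for instance the mean of $\bA$ over $\Omega\cap B_r$. Define
\begin{align*}
j(M,r)&=\frac2{M^{dd}}\int_\Omega x_d\,L(x_d\psi_{M,r})\,dx-2\int_{\bR^{d-1}}f(x')\psi_{M,r}(x',0)\,dx',\\
J(t)&=\int_t^Rj(M(r),r)\frac{dr}r,\\
\cE(r)&=r^{-d}\Bigl(\int_{\Omega\cap B_r}\Psi\bigl(|\bA-M(r)|+\fb_r\bigr)+[f]_r^2+\frac1r\int_{B'_r}f^2\Bigr).
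\end{align*}

\begin{theorem}\label{thm2}
For every supersolution $u$ there are a supersolution $w\le u$ and a constant $C_w$ such that, for all small $t>0$ and $0\le\rho\le\dd(t\ed)/2$,
\begin{equation}\label{main2}
\Bigl|\log\frac{w_\rho(t\ed)}t-J(t)\Bigr|\le C_w+C\int_t^R\cE(r)\frac{dr}r+C\int_\rho^t\omega(t\ed,r)\frac{dr}r .
\end{equation}
Here $C=C(d,\lambda,\Lambda,N_0,\Upsilon)$.
\end{theorem}

The last integral is bounded if $\rho=\dd(t\ed)/2$. Under (H2) it is bounded for all $\rho$.

\begin{corollary}\label{cor2}
Suppose that at least one supersolution exists.

\textup{(i)} If $\int_0^R\cE(r)\,dr/r<\infty$, then the Hopf lemma holds at $0$ in the mean if and only if $\liminf_{t\to0}J(t)>-\infty$.

\textup{(ii)} If $\int_0^1\omega(0,r)\,dr/r<\infty$ and $0\le f\in C^1$, then the Hopf lemma holds at $0$ in the mean if and only if $\int_{B'_R}f|x'|^{-d}dx'<\infty$.

Under \textup{(H2)}, both equivalences are also true for the pointwise Hopf lemma.
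\end{corollary}

The criterion is simplest for $M(r)\equiv\mathbf I$. Let $P(x)=\gamma x_d|x|^{-d}$, $\gamma=2/|\partial B_1|$, be the Poisson kernel. Since $P=2x_d\int_0^\infty\psi_{\mathbf I,r}\,dr/r$, Fubini's theorem gives
\begin{equation}\label{Jsimple}
J(t)=\int_{\Omega\cap(B_R\setminus B_t)}x_d\,LP\,dx-\gamma\int_{B'_R\setminus B'_t}\frac{f(x')}{|x'|^d}\,dx'+O(1).
\end{equation}
If, for example, $\bb=0$, $c=0$ and $f=0$, the hypothesis of Corollary \ref{cor2}(i) is just $\int_\Omega|\bA-\mathbf I|^2|x|^{-d}dx<\infty$. This parallels the Gutlyanskii--Martio theorem \cite{GM} on conformality of a quasiconformal map at a point.

Section \ref{sec4} shows that the Dini condition in Corollary \ref{cor1}(ii) and the square-Dini condition in Corollary \ref{cor2}(i) cannot be replaced by any weaker modulus. When $\int_0^R\cE\,dr/r=\infty$ we have only the bounds \eqref{main1} and \eqref{main2}, and in general $J$ does not decide the question.

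The iteration in \cite{CDKK,DKS} uses the boundedness of solutions, which is not available under (H1). Its place is taken by Lemma \ref{lem:key}. A special case of that lemma is
\[
\fint_{B_{1/2}}|\bA-M|\,w\le C\fint_{B_1}|\bA-M|\;\fint_{B_1}w
\]
for nonnegative solutions of $D_{ij}(a^{ij}w)=0$ with measurable $\bA$. The reverse H\"older inequality of \cite{FS} alone gives only a fractional power of the oscillation. The linear bound is an analogue of the linear area distortion of quasiconformal maps that are conformal outside a set \cite{EH}.

\section{Proof of Theorem \ref{thm1}}\label{sec2}

A constant is \emph{structural} if it depends only on $d,\lambda,\Lambda,N_0,\Upsilon$. Unless stated otherwise, $C$ and the constants in $\approx$ and $O(\cdot)$ are structural. The radius $r_0$ may depend on $L$, $\Omega$ and the ball $B_*$ chosen below, and it is decreased finitely many times. We write $L_M=M^{ij}D_{ij}$, and $q'$ is the exponent conjugate to $q$.

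If $B_r(x)\subset B_s(y)$ and $s\le Cr$, then $\omega(x,r)\le C\omega(y,s)$, and the same holds for $\beta$. Thus sums over geometric sequences of radii are controlled by integrals against $dr/r$. Under either hypothesis, $r^{-d}\int_{\Omega\cap B_r(y)}(\fb_r+\fb_r^q)\to0$ uniformly in $y$ as $r\to0$.

We use Simon's absorption lemma \cite{Si}. Let $S$ be a finite, monotone, subadditive function on the balls contained in $B_{2r}$. Suppose that $s^kS(B_s(x))\le\delta s^kS(B_{2s}(x))+\gamma_0$ whenever $B_{2s}(x)\subset B_{2r}$, where $\delta\le\delta(d,k)$. Then $r^kS(B_r)\le C\gamma_0$.

We also need a mean value inequality. Integrating a radial ODE in the variable $M^{-1/2}x$ gives a function $\phi\ge0$ supported in $\overline B_{s/4}$ with $-L_M\phi=\psi_{M,s/2}-\psi_{M,s}$ and $|D^i\phi|\le Cs^{2-d-i}$. Given $w\ge0$, $y\in\Omega$ and $r>0$, put $s_k=2^{-k}r$, let $M_k$ attain $\omega(y,s_k)$, and set $\mu_k=\int w\,\psi_{M_k,s_k}(\cdot-y)$. Note that $|M_k-M_{k+1}|\le C\omega(y,s_k)$. If $L^*w\ge0$ in $B_r(y)$, testing with $\phi(\cdot-y)$ gives
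\begin{equation}\label{mv}
\mu_{k+1}-\mu_k\le Cs_k^{-d}\int_{B_{s_k/4}(y)}\bigl(|\bA-M_k|+\fb_{s_k}+\omega(y,s_k)\bigr)w .
\end{equation}
If $L^*w=0$, the same bound holds for $|\mu_{k+1}-\mu_k|$.

Fix a structural $\epsilon_0\in(0,\frac18)$ such that $B_{r/8}(x)\setminus\Omega$ contains a ball of radius $\epsilon_0r$ for all $x\in\partial\Omega$ and small $r$.

\begin{lemma}\label{lem:sub}
Let $\cO\subset\bR^d$ be open. Let $w\ge0$ vanish outside $\Omega$, with $(1+|\bb|+|c|)w\in L^1_{\rm loc}(\cO)$, and with $w\in L^\infty_{\rm loc}(\cO)$ in case \textup{(H2)}. Suppose that $\sigma=L^*w\ge0$ in $\cO$. Given $\delta\in(0,1]$, there is $r_0>0$ independent of $w$ such that, for $r\le r_0$ and $B_{4r}\Subset\cO$,
\begin{gather}
\int_{B_r}\fb_rw\le\delta\int_{B_{2r}}w,\qquad
\Bigl(\fint_{B_r}w^{q'}\Bigr)^{1/q'}\le C\fint_{B_{4r}}w,\label{rh}\\
\int_{B_{r/2}}w\le C\int_{B_{\epsilon_0r}}w+Cr^2\sigma(B_r).\label{barrier}
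\end{gather}
If $0<s\le t\le r_0$ and the $t$-neighborhood $E_t$ of a set $E$ satisfies $E_t\Subset\cO$, then
\begin{equation}\label{layer}
\int_{E\cap\{\dd<s\}}w\le C(s/t)^2\int_{E_t}w .
\end{equation}
\end{lemma}

\begin{proof}
Assume (H1). We use Krylov's Monge--Amp\`ere argument, as in \cite[Chapter 1]{BKRS}. For smooth $g>0$ on $\overline B_{2r}$, there is a smooth convex $z$ with $\det D^2z=g^d$ in $B_{2r}$ and $z=0$ on $\partial B_{2r}$ \cite{CNS}. Then $a^{ij}D_{ij}z\ge d\lambda g$. Aleksandrov's estimate and convexity give $|z|/r+|Dz|\le C\|g\|_{L^d}$ in $B_{3r/2}$. Test $\sigma\ge0$ with $-\zeta z$, where $\zeta$ is a cutoff between $B_r$ and $B_{3r/2}$. By duality,
\[
\|w\|_{L^{d'}(B_r)}\le Cr^{-1}\int_{B_{2r}}(1+\fb_r)w .
\]
Hence $S(B)=\int_B(|\bb|+|c|)w$ satisfies $rS(B_r)\le\delta_1(r)\bigl(\int_{B_{2r}}w+rS(B_{2r})\bigr)$, where $\delta_1(r)\to0$ uniformly in the center. Absorption gives the first inequality in \eqref{rh}, and the second follows.

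Assume (H2). Summing \eqref{mv} at the Lebesgue points $y\in B_r\cap\Omega$ gives
\[
\sup_{B_r}w\le C\fint_{B_{2r}}w+\delta_1(r)\sup_{B_{2r}}w,\qquad\delta_1(r)\to0 .
\]
Absorption gives $\sup_{B_r}w\le C\fint_{B_{2r}}w$, which implies both parts of \eqref{rh}.

For \eqref{barrier}, rescale to $B_r=B_1(0)$ and let $\phi=(1-|x|^2)_+^N$. For a large structural $N$,
\[
a^{ij}D_{ij}\phi\ge2(1-|x|^2)_+^{N-2}-C1_{B_{\epsilon_0}} .
\]
On a Whitney ball of $B_1$ with radius $s$ we have $|\bb||D\phi|+|c|\phi\le Cs^{N-2}\fb_s$. Summing \eqref{rh} over a Whitney covering bounds the lower order terms in $\int wL\phi$ by $C\delta\int w(1-|x|^2)_+^{N-2}$. We may assume $C\delta\le1$. Since $\int wL\phi\le\sigma(B_1)$, \eqref{barrier} follows.

For \eqref{layer} we may assume $s\le t/100$. Cover $E\cap\Omega\cap\{\dd<s\}$ by balls $B_{2s}(x_i)$ that meet $E$ and have $s$-separated centers on $\partial\Omega$. Apply \eqref{barrier} with $r=8s$, centered at an exterior ball contained in $B_s(x_i)$. This gives $\int_{B_{2s}(x_i)}w\le Cs^2\sigma(B_{9s}(x_i))$, so the left side of \eqref{layer} is at most $Cs^2\sigma(E_{11s})$. Finally, testing with a cutoff and using \eqref{rh} gives $\sigma(B_r)\le Cr^{-2}\int_{B_{4r}}w$. Cover $E_{11s}$ by balls of radius $r=t/8$ and sum.
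\end{proof}

The next lemma replaces the comparison principle. The regularization used in its proof is a standard device for Fokker--Planck equations; see \cite{Fi}.

\begin{lemma}\label{lem:min}
Let $u$ be a supersolution and let $x_*\in\Omega$ lie in its support. There are arbitrarily small balls $B_*$ centered at $x_*$ for which there is a supersolution $w\le u$ such that $L^*w=0$ and $w\not\equiv0$ in $\Omega\setminus\overline B_*$. Extended by zero, $w$ satisfies the hypotheses of Lemma \ref{lem:sub} with $\cO=\bR^d\setminus\overline B_*$.
\end{lemma}

\begin{proof}
Choose the radius $s$ of $B_*$ to be a Lebesgue point of $r\mapsto\int_{\partial B_r(x_*)}u$ at which this function is positive, with $2B_*\Subset\Omega$. Exhaust $\Omega$ by smooth domains $\Omega_n\Subset\Omega$ containing $\overline B_*$.

Fix $n$. For a mollifier $\varrho_\epsilon$, put $U=u*\varrho_\epsilon+\epsilon$, and let $L_\epsilon$ have the smooth coefficients
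\[
\frac{(\bA u)*\varrho_\epsilon+\epsilon\lambda\mathbf I}U\in\cS,\qquad\frac{(\bb u)*\varrho_\epsilon}U,\qquad\frac{(cu)*\varrho_\epsilon}U .
\]
Then $L^*_\epsilon U\le0$ in $\Omega_n$. Thus $\vartheta\mapsto L_\epsilon^*(\vartheta U)$ is a smooth elliptic operator with nonpositive zero order coefficient. Solve $L_\epsilon^*(\vartheta U)=0$ in $\Omega_n\setminus\overline B_*$, with $\vartheta=1$ on $\overline B_*$ and $\vartheta=0$ outside $\Omega_n$. Then $0\le\vartheta\le1$. The signs of the jumps of the normal derivative show that $L_\epsilon^*(\vartheta U)\le0$ in $\Omega_n$ and $L_\epsilon^*(\vartheta U)\ge0$ in $\cO$.

As $\epsilon\to0$, the products of the coefficients with $U$ converge in $L^1(\Omega_n)$. A weak-$*$ limit $\vartheta_n$ of $\vartheta$ therefore gives a function $w_n=\vartheta_nu$ with the same three properties for $L^*$.

By \eqref{layer}, there is $s_0>0$ independent of $n$ such that $\int_{\{\dd<s_0\}}w_n\le\frac12\int_\Omega w_n$. Hence $\int_\Omega w_n\le2\int_{\{\dd\ge s_0\}}u$. By \eqref{rh}, the $w_n$ are bounded in $L^{q'}$ near $\partial\Omega$, so the functions $(1+|\bb|+|c|)w_n$ are equi-integrable. A weak-$*$ limit $\vartheta_\infty$ of $\vartheta_n$ gives $w=\vartheta_\infty u$, which equals $u$ on $B_*$ and has the required properties, except perhaps for nontriviality outside $B_*$.

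Suppose that $w=0$ outside $B_*$. Take $0\le\phi\in C_c^2(\Omega)$ equal to the convex function $\epsilon^{-2}(|x-x_*|-s+\epsilon)_+^3$ on $B_*$. The lower order terms in $\int wL\phi$ tend to zero with $\epsilon$. Therefore $\liminf_{\epsilon\to0}\int wL\phi\ge3\lambda\int_{\partial B_*}u>0$, a contradiction.
\end{proof}

From now on $w$ is the function given by Lemma \ref{lem:min}, and $p=3d/(3d-1)$.

\begin{lemma}\label{lem:dbl}
The function $w$ has positive integral on every ball in $\Omega\setminus\overline B_*$. For $x\in\overline\Omega\setminus2B_*$ and $r\le r_0$,
\begin{equation}\label{dbl}
\int_{B_{2r}(x)}w\le C\int_{B_r(x)}w,\qquad
\Bigl(\fint_{B_r(x)}(w/\dd)^p\Bigr)^{1/p}\le\frac C{r+\dd(x)}\fint_{B_r(x)}w .
\end{equation}
\end{lemma}

\begin{proof}
For small balls $B_r\subset\Omega$ with $B_{4r}\Subset\cO$, \eqref{barrier} gives $\int_{B_{r/2}}w\le C\int_{B_{r/8}}w$. Since $\Omega\setminus\overline B_*$ is connected, this proves the first assertion. With \eqref{rh} it also proves \eqref{dbl} when $\dd(x)\ge4r$.

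Let $\dd(x)<4r$ and $s\le r$. A point of $B_{3r}(x)\cap\Omega\cap\{\dd\ge s\}$ is joined to an interior ball of radius $\approx r$ in $B_r(x)$ by a Harnack chain of at most $C+C\log(r/s)$ balls. Hence the integral of $w$ over this set is at most $C(r/s)^C\int_{B_r(x)}w$. Combine this with \eqref{layer}, taking $s$ to be a small multiple of $t$. For $2r\le\rho<\rho+t\le3r$ we get
\[
\int_{B_\rho(x)}w\le\frac12\int_{B_{\rho+t}(x)}w+C(r/t)^C\int_{B_r(x)}w .
\]
Iterating with geometrically decreasing $t$ gives the doubling inequality.

Summing \eqref{layer} over dyadic $s$ gives $\int_{B_r(x)}w\dd^{-3/2}\le Cr^{-3/2}\int_{B_{2r}(x)}w$. The second inequality in \eqref{dbl} now follows from \eqref{rh}, doubling, and H\"older's inequality $\|w/\dd\|_{L^p}\le\|w\dd^{-3/2}\|_{L^1}^{2/3}\|w\|_{L^{d'}}^{1/3}$.
\end{proof}

Next we flatten the boundary by the usual mollified map, a variant of the regularized distance flattening in \cite{CDKK,DKS}. Assume \eqref{graph}, and put $H=\{y_d>0\}$ and $B_r^+=B_r\cap H$. For an even mollifier $\varrho$ supported in $B_1'$ and $\tau=1/(2N_0)$, let
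\[
F(y)=\int\varrho(z)f(y'+\tau y_dz)\,dz,\qquad\Xi(y)=y+F(y)\ed,\qquad\theta=|DF|+y_d|D^2F| .
\]
Then $|D_dF|\le\frac12$ and $\theta\le C$. The map $\Xi$ is bi-Lipschitz from $H$ onto $\{x_d>f\}$, and $\dd(\Xi(y))\approx y_d$ near $0$. Put
\[
\tilde L\phi=\bigl(L(\phi\circ\Xi^{-1})\bigr)\circ\Xi,\qquad\tilde w=(w\circ\Xi)\det D\Xi,\qquad v=\tilde w/y_d .
\]
Then $\tilde L$ is uniformly elliptic and $\tilde L^*\tilde w=0$ in a half-ball. By \eqref{dbl},
\[
\fint_{B_r(x)}w/\dd\approx(r+\dd(x))^{-1}\fint_{B_r(x)}w,
\]
so $v\,dy$ is a doubling measure on $H$ near $0$.

Let $\hat L$ be the operator on $H$ with coefficients $\bA\circ\Xi$, $\bb\circ\Xi$, $c\circ\Xi$. To an operator on $H$ and a matrix $M$ we attach the function
\[
\se_M=|\bA-M|+y_d|\bb|+y_d^2|c| .
\]
We denote it by $\tilde\se_M$ for $\tilde L$ and by $\hat\se_M$ for $\hat L$. The chain rule gives $\tilde\se_M\le C(\hat\se_M+\theta)$.

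Define
\[
P_{M,r}(y)=\frac{2y_d}{M^{dd}}\int_r^\infty\psi_{M,s}(y)\frac{ds}s .
\]
If $\Theta(s)=s^{-d}\int_0^s\xi^{d-1}\chi(\xi)\,d\xi$, then $\Delta(z_i\Theta(|z|))=D_i[\chi(|z|)]$. In the variable $z=M^{-1/2}y$ this identity shows that $L_MP_{M,r}=2(MD\psi_{M,r})_d/M^{dd}$. Consequently
\begin{equation}\label{kernel}
K_{M,r}:=-y_dL_MP_{M,r}\ge0,\qquad\int_HK_{M,r}=2\int_H\psi_{M,r}=1 .
\end{equation}
Moreover $K_{M,r}(y)=r^{-d}K_{M,1}(y/r)$ is supported in $\overline B_{r/4}$ and depends smoothly on $M$.

\begin{proposition}\label{prop}
\textup{(a)} If $y\in\Omega\setminus3B_*$, $0<r\le\min(r_0,\dd(y)/2)$ and $0\le\rho\le r$, then
\[
\Bigl|\log\frac{w_\rho(y)}{w_r(y)}\Bigr|\le C+C\int_\rho^r\omega(y,s)\frac{ds}s .
\]
\textup{(b)} There is a structural $\kappa\in(0,\frac14]$ with the following property. Let $r_k=\kappa^kr_0$, and let $M_k$ be any symmetric matrices with eigenvalues between two fixed positive structural constants. Put $\phi_k=P_{M_k,r_{k+1}}-P_{M_k,r_k}$ and
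\[
m_k=\fint_{B^+_{r_k}}v,\qquad\ell_k=\int_Hy_d\,\tilde L\phi_k,\qquad\epsilon_k^2=r_k^{-d}\int_{B^+_{r_k}}\Psi(\tilde\se_{M_k}).
\]
Then, for every $n$,
\[
\Bigl|\log\frac{m_n}{m_0}-\sum_{k<n}\ell_k\Bigr|\le C+C\sum_{k\le n}\epsilon_k^2 .
\]
\end{proposition}

We first deduce the theorem from the proposition, beginning with a formula for $\ell_k$. The function $\phi_k/y_d$ is smooth, is supported in $\overline B_{r_k/4}$, and has $i$-th derivatives $O(r_k^{-d-i})$. The last component of $\Xi^{-1}$ has gradient $\ed-DF+O(\theta^2)$ and Hessian $-D^2F+O(\theta^2/y_d)$ at the point $\Xi(y)$. Hence, with $M=M_k$,
\begin{align*}
y_d(\tilde L-\hat L)\phi_k&=-y_d\bigl(2MDF\cdot DD_d\phi_k+D_d\phi_k\,L_MF\bigr)+O\bigl(r_k^{-d}(\theta^2+\theta\hat\se_M)\bigr)\\
&=-y_dL_M(FD_d\phi_k)+y_dF\,D_dL_M\phi_k+O\bigl(r_k^{-d}(\theta^2+\Psi(\hat\se_M))\bigr).
\end{align*}
For a compactly supported Lipschitz function $W$ on $\overline H$ with $y_dD^2W$ bounded, integration by parts gives
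\begin{equation}\label{green}
\int_Hy_dL_MW=M^{dd}\int_{\partial H}W .
\end{equation}
Put $\Gamma(M,r)=\int_Hy_dF\,D_dL_MP_{M,r}$ and $Z_k=r_k^{-d}\int_{B^+_{r_k}}(\theta^2+\Psi(\hat\se_{M_k}))$. We obtain $\epsilon_k^2\le CZ_k$ and
\begin{equation}\label{ell}
\begin{split}
\ell_k={}&\int_Hy_d(\hat L-L_{M_k})\phi_k-M_k^{dd}\int_{\partial H}fD_d\phi_k\\
&+\Gamma(M_k,r_{k+1})-\Gamma(M_k,r_k)+O(Z_k).
\end{split}
\end{equation}

The derivatives of the kernel defining $F$ have mean zero. Thus $\theta(y)^2$ is at most $Cy_d^{-2}$ times the mean of $|f(x')-f(z')|^2$ over $x',z'\in B'_{\tau y_d}(y')$. By Fubini's theorem,
\begin{equation}\label{theta}
\int_{B_r^+}\theta^2\le C[f]_{2r}^2,\qquad\int_{B_r^+}|F|^i\le Cr\int_{B'_{2r}}|f|^i\quad(i=1,2).
\end{equation}
By symmetry, the integral defining $[f]_r^2$ may be restricted to $|f(z')|\le|f(x')|$ at the cost of a factor $2$. There the numerator is at most $\min(\Lip(f;B_r')^2|x'-z'|^2,4f(x')^2)$. Integrating in $z'$ gives
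\begin{equation}\label{half}
[f]_r^2\le C\Lip(f;B'_r)\int_{B'_r}|f| .
\end{equation}
It follows from \eqref{ell}--\eqref{half} that
\begin{equation}\label{ell2}
|\ell_k|+\epsilon_k^2\le Cr_k^{-d}\int_{B^+_{r_k}}\bigl(\hat\se_{M_k}+\hat\se_{M_k}^{\,q}\bigr)+Cr_k^{-d}\int_{B'_{2r_k}}|f| .
\end{equation}
This derivation did not use $f(0)=0$.

We now subtract an affine function from $f$. Let $r=r_k$ and $V=B'_{2r}\times(-4N_0r,4N_0r)$, and let $\Pi$ be a half-space. We claim that there is an affine function $l$ with $|l|\le Cr$ on $B'_{2r}$ and
\[
\int_{B'_{2r}}|f-l|\le C|V\cap(\Omega\,\triangle\,\Pi)| .
\]
If $|V\cap(\Omega\triangle\Pi)|\ge|B_r|/2$, take $l=0$. Otherwise, for $|x'|\le r$, the half-space $\Pi$ contains more than half of $B_r((x',3N_0r))$ and less than half of $B_r((x',-3N_0r))$. It therefore contains the first center and omits the second. So $\Pi=\{x_d>l(x')\}$ with $|l|\le3N_0r$ on $B'_r$, and the claim follows by integrating along vertical lines.

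Let $S(x)=x+l(x')\ed$. Since $\varrho$ is even, $\Xi$ is the composition of $S$ with the flattening map of $f-l$. Thus $\tilde L$ is also obtained by flattening $f-l$ for the operator $L$ written in the variable $S^{-1}x$. Apply \eqref{ell2} to that operator with $M_k=(DS)^{-1}M(DS)^{-T}$, where $M$ attains $\omega(0,Cr_k)$. Optimizing over $\Pi$ gives
\begin{equation}\label{ell3}
|\ell_k|+\epsilon_k^2\le C\bigl(\omega(0,Cr_k)+\beta(0,Cr_k)\bigr).
\end{equation}

Every $y\in\Omega$ close to $\partial\Omega$ has the form $t\ed$, with $t\approx\dd(y)$, in coordinates satisfying \eqref{graph} with a uniform $R$. If $r_{n+1}<t\le r_n$, then Lemma \ref{lem:dbl} gives
\begin{equation}\label{whit}
w_{\dd(y)/2}(y)\approx t\,m_n .
\end{equation}
By the same lemma and compactness, $m_0$ is bounded below independently of the boundary point. Proposition \ref{prop}, \eqref{ell3} and \eqref{whit} now give \eqref{main1} for $w$, and hence for $u\ge w$, near $\partial\Omega$. For the remaining points of $\Omega\setminus3B_*$, Proposition \ref{prop}(a) and compactness suffice. Finally, $u\ge w$ has support outside $3B_*$ when $B_*$ is small. Repeating the argument with a second small ball there covers $3B_*$. This proves Theorem \ref{thm1}.

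\medskip
The proof of Proposition \ref{prop} occupies the rest of the section and has six steps.

\subsection*{Step 1}
We introduce three singular integrals. The Green function of $-L_M$ in $H$ is $x_dy_d\,g(x,y)$, where
\[
g(x,y)=\gamma_M\int_0^1R_s^{-d}\,ds,\qquad R_s^2=M^{-1}(x-y)\cdot(x-y)+4s\,x_dy_d/M^{dd},
\]
and $\gamma_M\approx1$. This is the reflection formula, with the difference of the two fundamental solutions written as an integral.

As a function of $y\in\bR^d$, $R_s^2$ is a nonnegative quadratic polynomial with bounded Hessian. So $|D_yR_s^2|\le CR_s$. With $a=|x-y|$ and $a_*=a+x_d+y_d$, we also have $R_s^2\ge C^{-1}(a^2+sa_*^2)$. Hence
\[
g\le Ca^{1-d}a_*^{-1},\qquad|D_y^ig|\le Ca^{2-d-i}a_*^{-2}\quad(i=1,2,3).
\]
Therefore the kernels $k_i=y_d^{i-1}D_y^i(y_dg)$, $i=0,1,2$, satisfy
\begin{equation}\label{cz}
|k_i|\le Ca^{-d},\qquad|D_yk_i|\le Ca^{-d-1},\qquad|k_0|+|k_1|\le Ca^{1-d}/x_d .
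\end{equation}

For $\xi\in C_c^\infty(H)$, let $\phi_\xi(y)=y_d\int g(x,y)\xi(x)\,dx$. Then $-L_M\phi_\xi=\xi/y_d$ and $\phi_\xi=0$ on $\partial H$. The energy identity and Hardy's inequality give $\|\phi_\xi/y_d\|_{L^2}+\|D\phi_\xi\|_{L^2}\le C\|\xi\|_{L^2}$. Interior estimates summed over Whitney cubes then give $\|y_dD^2\phi_\xi\|_{L^2}\le C\|\xi\|_{L^2}$.

Let $T_i$ be the $L^2(H)$ adjoint of $\xi\mapsto y_d^{i-1}D^i\phi_\xi$. It has kernel $k_i$. By \eqref{cz} and the Calder\'on--Zygmund theorem \cite{St}, $T_i$ is of weak type $(1,1)$ and is bounded on $L^p$ and $L^2$. The last bound in \eqref{cz} shows that $T_0$ and $T_1$ map $L^1(H)$ continuously into $L^1_{\rm loc}(H)$. Thus
\[
\int\xi\,T_iG=\int G\cdot y_d^{i-1}D^i\phi_\xi
\]
holds for $G\in L^1$ if $i=0,1$, and for $G\in L^p$ if $i=2$.

\subsection*{Step 2}
This step contains the main estimate. In its statement $L$ is an arbitrary uniformly elliptic operator, and $M$ is a constant elliptic matrix.

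\begin{lemma}\label{lem:key}
Let $z\in\{0,2\ed\}$ and $D_t=B_t(z)\cap H$. Let $v\ge0$ satisfy $L^*(x_dv)=0$ in $D_1$. Put $\se=\se_M$ and $\epsilon^2=\int_{D_1}\Psi(\se)$. Suppose that $\epsilon\le K$, that $\int_{D_1}(1+\se)v\le K$, and that every dyadic cube $Q\subset D_1$ satisfies
\begin{equation}\label{cubes}
\Bigl(\fint_Qv^p\Bigr)^{1/p}\le K\fint_Qv,\qquad
\fint_Q\se v\le\Bigl(\delta+K'\fint_Q\Psi(\se)\Bigr)\fint_Qv .
\end{equation}
There is $\delta_0>0$, depending only on $d$, $K$ and the ellipticity constants, such that the following holds if $\delta\le\delta_0$. There is a function $h$ with $L_M(x_dh)=0$ in $D_{1/2}$, smooth up to $\partial H$, such that
\[
\sup_{D_{1/2}}|h|\le C,\qquad\int_{D_{1/2}}|v-h|\le C\epsilon,\qquad\int_{D_{1/2}}\se\,|v-h|\le C\epsilon^2 .
\]
Here $C$ depends only on $d$, $K$, $K'$ and the ellipticity constants.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $K$. They do not depend on $K'$ or $\delta$ until the iteration below is complete.

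The equation may be tested with any smooth function that has compact support in $B_1(z)$ and vanishes on $\partial H$. Indeed, cutting off at height $\eta$ produces an error of at most a constant times $\int_{\{x_d<2\eta\}}(1+\se)v$, which tends to zero.

Let $\frac12\le t<s<1$, and let $\zeta\in C_c^\infty(B_s(z))$ be a standard cutoff equal to $1$ on $B_{(s+t)/2}(z)$. Put
\[
G=(G_0,G_1,G_2)=\zeta v\,(x_d^2c,\;x_d\bb,\;\bA-M),\qquad TG=\textstyle\sum_iT_iG_i .
\]
Then $|G|\le C\se v$, and $G_2\in L^p$ by \eqref{cubes}. Testing with $\zeta\phi_\xi$ for $\xi\in C_c^\infty(D_t)$ gives
\begin{equation}\label{rep}
v=h+TG\quad\text{in }D_t,\qquad h(x)=\int_Hy_dv(y)\,[L,\zeta]_y\bigl(y_dg(x,y)\bigr)\,dy .
\end{equation}
The commutator is supported where $|x-y|\ge(s-t)/2$. Hence $|h|\le C(s-t)^{-d-2}$ and $L_M(x_dh)=0$ in $D_t$, and $h$ is smooth up to $\partial H$.

For $i\ge0$, put $t_i=1-2^{-i-2}$, $t_i'=(t_i+t_{i+1})/2$ and $\tau_i=2^{(d+2)i}\tau_0$, where $\tau_0\ge1$ is a large constant. Define
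\[
X_i=\int_{D_{t_i}\cap\{v>\tau_i\}}\se v\le K .
\]
Cover $D_{t_i}$ by dyadic cubes of side $\approx2^{-i}$ contained in $D_{t_i'}$. On each of them the mean of $v$ is at most $C2^{id}\le\tau_i$. The Calder\'on--Zygmund decomposition gives disjoint dyadic cubes $Q\subset D_{t_i'}$ that cover $D_{t_i}\cap\{v>\tau_i\}$ up to a null set and satisfy $\tau_i<\fint_Qv\le2^d\tau_i$. Let $\Sigma_i=\sum|Q|$. The second condition in \eqref{cubes} yields
\begin{equation}\label{X}
X_i\le2^d\tau_i\,(\delta\Sigma_i+K'\epsilon^2).
\end{equation}

By the first condition in \eqref{cubes} and H\"older's inequality, $v>\tau_i/2$ on a fixed fraction of each $Q$. Use \eqref{rep} with $t=t_i'$ and $s=t_{i+1}$. If $\tau_0$ is large, then $|h|\le\tau_i/4$, and therefore
\[
\Sigma_i\le C\,|\{|TG|>\tau_i/4\}| .
\]
Split $G=G'+G''$, where $G'$ is the restriction of $G$ to $\{v\le\tau_{i+1},\ \se\le1\}$. Then
\[
\|G'\|_{L^2}^2\le C\tau_i^2\epsilon^2,\qquad\|G''\|_{L^1}\le C(\tau_i\epsilon^2+X_{i+1}).
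\]
The $L^2$ and weak $(1,1)$ bounds give
\begin{equation}\label{Sigma}
\Sigma_i\le C\epsilon^2+CX_{i+1}/\tau_i .
\end{equation}
By \eqref{X} and \eqref{Sigma},
\[
X_i\le C_1\delta X_{i+1}+C(1+K')\tau_i\epsilon^2 .
\]
Choose $\delta_0\le1$ with $C_1\delta_0\le2^{-d-3}$. Since $X_i\le K$, iteration gives $X_0+X_1\le C\epsilon^2$, where $C$ now depends on $K'$. Then \eqref{Sigma} gives $\Sigma_0\le C\epsilon^2$, and so
\begin{equation}\label{tail}
\int_{D_{3/4}\cap\{v>\tau_0\}}(1+\se)v\le C\epsilon^2 .
\end{equation}

Finally, use \eqref{rep} with $t=\frac12$ and $s=\frac34$. We may assume $|h|\le\tau_0$. Split $G$ as before, now at the level $\tau_0$. By \eqref{tail}, $\|G'\|_{L^2}^2+\|G''\|_{L^1}\le C\epsilon^2$. Thus $\varphi=\min(|v-h|,1)$ satisfies
\[
\int_{D_{1/2}}\varphi^2\le2\|TG'\|_{L^2}^2+2\int_0^12s\,|\{|TG''|>s\}|\,ds\le C\epsilon^2 .
\]
We have $|v-h|\le2\tau_0\varphi+2v1_{\{v>\tau_0\}}$ and $\se\varphi\le\Psi(\se)+\varphi^2$. The lemma follows from these inequalities, \eqref{tail}, and $\epsilon\le K$.
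\end{proof}

\subsection*{Step 3}
We check that Lemma \ref{lem:key} applies, with structural constants, in two situations.
\begin{itemize}
\item[(A)] A ball $B_s(y)$ as in Proposition \ref{prop}(a), $s\le r$, is translated and dilated to $B_1(2\ed)$, and $v=w/x_d$.
\item[(B)] The half-ball $B^+_{r_k}$ is dilated to $B_1^+$, the operator is $\tilde L$, and $v=\tilde w/y_d$.
\end{itemize}
In both cases $v$ is normalized to have mean one. The bounds on $\epsilon$ and $\int(1+\se)v$, and the first condition in \eqref{cubes}, follow from \eqref{rh}, Lemma \ref{lem:dbl} and $\theta\le C$. They determine a structural $K$, and hence $\delta_0$.

For the second condition in \eqref{cubes}, note that for every $\eta>0$ and every fixed $C$, Young's inequality gives
\[
\Bigl(\fint_Q\se^q\Bigr)^{1/q}+\Bigl(\fint_Q\min(\se,C)^{p'}\Bigr)^{1/p'}\le\eta+C_\eta\fint_Q\Psi(\se).
\]
If $Q$ does not touch $\partial H$, then the last coordinate is comparable to a constant on $Q$. By \eqref{rh} and doubling, $(\fint_Qv^{q'})^{1/q'}\le C\fint_Qv$, and H\"older's inequality gives the claim.

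If $Q$ touches $\partial H$, we are in case (B). Let $s$ be the side of $Q$ before dilation. On $Q$,
\[
\tilde\se_M\le\min(\tilde\se_M,C)+C(y_d/s)\,\fb_s\circ\Xi .
\]
The first term is handled by H\"older's inequality with exponent $p$. By \eqref{rh} and doubling, the second term contributes at most $C\delta s^{-1}\int_Q\tilde w\le C\delta\int_Qv$. Here $\delta$ is the constant in Lemma \ref{lem:sub}, which is as small as we wish once $r_0$ is small. Choosing this $\delta$ and $\eta$ small in terms of $\delta_0$ proves \eqref{cubes} with a structural $K'$.

\subsection*{Step 4}
We prove part (a). In situation (A), Lemma \ref{lem:key} gives
\[
\int_{D_{1/2}}\se v\le C\epsilon^2+C\int_{D_1}\se\le C\int_{D_1}(\se+\se^q).
\]
Hence the right side of \eqref{mv} is at most $C\omega(y,s_k)w_{s_k}(y)$. By doubling, $\mu_{k+1}\approx\mu_k\approx w_{s_k}(y)$. It follows that
\[
|\log(\mu_{k+1}/\mu_k)|\le C\min\bigl(1,\omega(y,s_k)\bigr).
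\]
Summing over the $k$ with $s_k\ge\rho$ proves (a) for $\rho>0$. Letting $\rho\to0$ gives the case $\rho=0$.

\subsection*{Step 5}
We turn to part (b), and first estimate the relative excess
\[
E_k=\frac1{m_k}\fint_{B^+_{r_k}}|v-m_k|\le2 .
\]
Rescale so that $r_k=m_k=1$, and let $h$ be given by Lemma \ref{lem:key} in situation (B), with $M=M_k$. The function $y_d(h-1)$ is $L_M$-harmonic and vanishes on $\partial H$. Boundary regularity gives
\begin{equation}\label{C1}
\|h-1\|_{C^1(B^+_{1/4})}\le C\|h-1\|_{L^1(B^+_{1/2})}\le C(E_k+\epsilon_k).
\end{equation}
Since $\epsilon_k\le C$, we have $\int_{B_1^+}\tilde\se_M\le C\epsilon_k$. Therefore
\begin{equation}\label{quad}
\int_{B^+_{1/4}}\tilde\se_M\,|v-1|\le C(\epsilon_k^2+E_k^2).
\end{equation}

There is a structural $c_1>0$ such that $h(0)\ge c_1$ whenever $\epsilon_k\le c_1$. Otherwise, by compactness, we would obtain a limit $h\ge0$ in $B^+_{1/2}$ with $h(0)=0$ and with $y_dh$ harmonic for a constant coefficient operator. By doubling, $\int_{B^+_{1/4}}h\ge C^{-1}$. This contradicts the classical Hopf lemma.

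By \eqref{C1} and Lemma \ref{lem:key}, for $\kappa\le\frac14$,
\[
\fint_{B_\kappa^+}|v-h(0)|\le C_2\kappa E_k+C_2\kappa^{-d}\epsilon_k,
\]
where $C_2\ge1$ does not depend on $\kappa$. Fix $\kappa$ with $C_2\kappa\le c_1/8$. If $C_2\kappa^{-d}\epsilon_k\le c_1/4$, then $m_{k+1}\ge c_1/2$, and hence
\[
E_{k+1}\le\tfrac12E_k+C\epsilon_k .
\]
In the opposite case this inequality is trivial, because $E_{k+1}\le2$. Squaring and summing, we get
\begin{equation}\label{E}
\sum_{k\le n}E_k^2\le C+C\sum_{k\le n}\epsilon_k^2 .
\end{equation}

\subsection*{Step 6}
Put $\nu_k=\int_HvK_{M_k,r_k}$. By doubling, $\nu_{k+1}\approx\nu_k\approx m_k$. By \eqref{kernel}, $|\nu_k-m_k|\le CE_km_k$. Testing $\tilde L^*\tilde w=0$ with $\phi_k$ gives
\[
\int_HvK_{M_k,r_{k+1}}-\nu_k=\int_Hv\,y_d(\tilde L-L_{M_k})\phi_k .
\]
The function $y_d(\tilde L-L_{M_k})\phi_k$ is supported in $\overline B_{r_k/4}$ and is bounded by $Cr_k^{-d}\tilde\se_{M_k}$. By \eqref{green}, its integral is $\ell_k$. Thus $|\ell_k|\le C\epsilon_k$, and by \eqref{quad} the right side above equals $m_k\bigl(\ell_k+O(\epsilon_k^2+E_k^2)\bigr)$.

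Averaging over $B^+_{r_{k+1}}$ shows that $|M_k-M_{k+1}|\le C(\epsilon_k+\epsilon_{k+1})$. The kernels $K_{M_k,r_{k+1}}$ and $K_{M_{k+1},r_{k+1}}$ have the same integral, so
\[
\Bigl|\nu_{k+1}-\int_HvK_{M_k,r_{k+1}}\Bigr|\le C(\epsilon_k+\epsilon_{k+1})E_{k+1}m_{k+1}.
\]
Combining these estimates,
\[
\nu_{k+1}/\nu_k=1+\ell_k+O(\epsilon_k^2+\epsilon_{k+1}^2+E_k^2+E_{k+1}^2).
\]
This ratio lies between two positive structural constants. Hence its logarithm equals $\ell_k$ up to an error of the same form. Summing over $k<n$ and using \eqref{E} proves (b).\qed

\section{Proof of Theorem \ref{thm2} and of the corollaries}\label{sec3}

\subsection*{Proof of Theorem \ref{thm2}}
Let $w$ be given by Lemma \ref{lem:min}. Fix a structural $N_1\ge1$ such that $\Xi$ and $\Xi^{-1}$ are $N_1$-Lipschitz, and let $N=4N_1^2$. We may assume $2Nr_0\le R$. Put
\[
\cE_k=\int_{Nr_k}^{2Nr_k}\cE(r)\frac{dr}r\le C .
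\]
Choose $s_k\in[Nr_k,2Nr_k]$ with $\cE(s_k)\le2\cE_k$, and use Proposition \ref{prop}(b) with $M_k=M(s_k)$. Let $\se=|\bA-M_k|+\fb_{r_k}$. By \eqref{theta},
\begin{equation}\label{Ek}
r_k^{-d}\int_{B^+_{N_1r_k}}\bigl(\Psi(\se\circ\Xi)+\theta^2+r_k^{-2}F^2\bigr)\le C\cE_k .
\end{equation}
In particular $Z_k\le C\cE_k$. Averaging over $\Omega\cap B_{r_{k+1}}$ gives, for $r_{k+1}\le r\le r_k$,
\begin{equation}\label{MM}
|M(r)-M_k|^2\le C(\cE(r)+\cE_k),\qquad|M_{k+1}-M_k|^2\le C(\cE_k+\cE_{k+1}).
\end{equation}

Let $r_{k+1}\le r\le r_k$ and $M\in\cS$. The function $x_dL_{M_k}(x_d\psi_{M,r})$ is $O(|x_d|r^{-d-1})$, and by \eqref{green} its integral over $H$ vanishes. Its integral over $\Omega$ is therefore $O(r^{-d-1}\int_{B'_r}f^2)$. Hence
\begin{equation}\label{jsplit}
\begin{split}
j(M,r)={}&\frac2{M^{dd}}\int_\Omega x_d(L-L_{M_k})(x_d\psi_{M,r})\\
&-2\int_{\partial H}f\psi_{M,r}+O\Bigl(r^{-d-1}\int_{B_r'}f^2\Bigr).
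\end{split}
\end{equation}
The two explicit terms are Lipschitz in $M$ with constant $C\cE_k^{1/2}$. By \eqref{MM},
\[
j(M(r),r)=j(M_k,r)+O(\cE(r)+\cE_k).
\]

Take $M=M_k$ in \eqref{jsplit} and substitute $x=\Xi(y)$ in the first integral. The Jacobian is $1+O(\theta)$. For $i=0,1,2$, the function $x_dD^i(x_d\psi_{M,r})$ is $O(r^{2-d-i})$ and has gradient $O(r^{1-d-i})$. So replacing the integral by $\int_Hy_d(\hat L-L_{M_k})(y_d\psi_{M_k,r})$ causes an error of at most
\[
Cr_k^{-d}\int_{B^+_{N_1r_k}}(\se\circ\Xi)\bigl(\theta+|F|/r_k\bigr)\le C\cE_k .
\]
Here we used \eqref{Ek} and the boundedness of $\theta+|F|/r_k$.

By definition, $\phi_k=(2/M_k^{dd})\int_{r_{k+1}}^{r_k}y_d\psi_{M_k,r}\,dr/r$. Integrating the preceding estimates in $r$ and comparing with \eqref{ell}, we obtain
\begin{multline*}
\ell_k=\int_{r_{k+1}}^{r_k}j(M(r),r)\frac{dr}r+\Gamma(M_k,r_{k+1})-\Gamma(M_k,r_k)\\
+O\Bigl(\cE_k+\int_{r_{k+1}}^{r_k}\cE(r)\frac{dr}r\Bigr).
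\end{multline*}
The terms $\Gamma(M_k,r_k)$ are bounded. By \eqref{Ek} and \eqref{MM},
\[
|\Gamma(M_k,r_{k+1})-\Gamma(M_{k+1},r_{k+1})|\le C(\cE_k+\cE_{k+1}).
\]
So the $\Gamma$ terms telescope up to admissible errors.

Let $r_{n+1}<t\le r_n$. Then $\sum_{k\le n}\cE_k\le\int_t^R\cE\,dr/r$, and $j$ is bounded. Proposition \ref{prop}(b) gives
\[
|\log m_n-J(t)|\le C_w+C\int_t^R\cE(r)\frac{dr}r .
\]
Together with \eqref{whit} and Proposition \ref{prop}(a), this is \eqref{main2}.\qed

\subsection*{Proof of Corollary \ref{cor1}}
The first assertion of (i) is \eqref{main1} with $\rho=0$. By Poincar\'e's inequality, $\beta(y,r)$ is bounded by a constant times the supremum of the mean oscillation of $Df$ on balls of radius $Cr$. This gives the second assertion.

For (ii), restrict $u$ to a Lipschitz subdomain that coincides with $\{x_d>f^+\}$ near $0$. The restriction is nontrivial by Theorem \ref{thm1}. In the subdomain, $\beta(0,r)\le r^{-d}\int_{B'_r}f^+$ for small $r$, so $\int_0^1\beta(0,r)\,dr/r<\infty$. For $r\ge t$ we have
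\[
(\omega+\beta)(t\ed,r)\le C(\omega+\beta)(0,2r).
\]
The radii $\dd(t\ed)/2\le r\le t$ contribute a bounded amount to \eqref{main1}. For smaller radii $\beta$ vanishes, and under (H2) the integral of $\omega$ is bounded. Now apply \eqref{main1}.\qed

\subsection*{Proof of Corollary \ref{cor2}}
In (i), the right side of \eqref{main2} is bounded for the relevant values of $\rho$. If $J$ is bounded below, the Hopf lemma follows from $u\ge w$. If it is not, then $w$ is a supersolution that violates the Hopf lemma.

In (ii), sufficiency is Corollary \ref{cor1}(ii). Suppose that $\int_{B'_R}f|x'|^{-d}dx'=\infty$. Then
\[
I(t):=\int_t^Rr^{-d}\int_{B'_r}f\,dx'\,\frac{dr}r\to\infty\quad\text{as }t\to0 .
\]
Since $Df(0)=0$, we have $\Lip(f;B'_r)\to0$. Let $M(r)$ be the mean of $\bA$ over $\Omega\cap B_r$. By \eqref{half},
\[
\int_t^R\cE(r)\frac{dr}r\le\mathrm{const}+o(I(t)).
\]
Use \eqref{jsplit} with $M(r)$ in place of both $M$ and $M_k$. Its first term is $O(\omega(0,r))$, and $\psi_{M,r}\ge C^{-1}r^{-d}$ on $B_{r/C}$. Thus
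\[
J(t)\le\mathrm{const}-C^{-1}I(t)+o(I(t)).
\]
By \eqref{main2}, $w_\rho(t\ed)/t\to0$ for $\rho=\dd(t\ed)/2$, and under (H2) also for $\rho=0$.\qed

\section{Counterexamples}\label{sec4}

We use matrices of Gilbarg--Serrin type, as in the example of \cite{DKS}, but with explicit solutions. Let $\bb=0$, $c=0$ and $\Omega=B_1^+$, so that (H1) holds. For a continuous function $\eta$ with $|\eta|\le\frac12$, put
\begin{gather*}
\bA(x)=\mathbf I+\eta(|x|)\frac{x\otimes x}{|x|^2},\\
W(r)=\frac1{1+\eta(r)}\exp\Bigl((d-1)\int_r^1\frac{\eta(s)}{1+\eta(s)}\frac{ds}s\Bigr).
\end{gather*}
Away from the origin,
\[
D_j(a^{ij}W)=\Bigl(\bigl((1+\eta)W\bigr)'+\frac{d-1}r\,\eta W\Bigr)\frac{x_i}r=0 .
\]
Hence $u=x_dW(|x|)$ is a positive continuous solution of $L^*u=0$ in $B_1^+$. Both $u(t\ed)$ and $u_{t/2}(t\ed)$ are comparable to $tW(t)$. Below, $\varpi\le\frac12$ is a continuous nondecreasing function with $\varpi(0)=0$.

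\subsection*{The Dini condition}
Let $\eta=-\varpi$. Then $\omega(0,r)\le C\varpi(r)$, while
\[
W(t)\le2\exp\Bigl(-(d-1)\int_t^1\varpi(s)\frac{ds}s\Bigr).
\]
Thus the Hopf lemma fails, both in the mean and pointwise, for every non-Dini $\varpi$. The example also shows that the exponential in \eqref{main1} cannot be improved, apart from the value of $C$.

\subsection*{The square-Dini condition}
Suppose that $\int_0^1\varpi^2\,ds/s=\infty$, and let $\eta(s)=\varpi(s)\sin(\log s)$. With $M(r)\equiv\mathbf I$ we have $\cE(r)\le C\varpi(r)^2$. Since $LP=d(d-1)\eta P/|x|^2$, formula \eqref{Jsimple} gives
\[
J(t)=(d-1)\int_t^1\eta(s)\frac{ds}s+O(1),
\]
which is bounded by Dirichlet's test. The same test, applied to $\varpi^2\cos(2\log s)$, shows that $\int_0^1\eta^2\,ds/s=\infty$. As $\eta/(1+\eta)\le\eta-\frac23\eta^2$, we get $W(t)\to0$. So the Hopf lemma fails although $J$ is bounded.

\subsection*{Small scales}
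The pointwise Hopf lemma does not follow from any decay rate of $\bA-\mathbf I$ at the origin. For $k\ge2$, let $y_k=2^{-k}\ed$. The balls $B_{4^{-k}}(y_k)$ are disjoint. Given numbers $\delta_k\in(0,\frac12)$ tending to zero as fast as we like, choose $\eta_k\in C_c^\infty((0,4^{-k}))$ with
\[
-\delta_k\le\eta_k\le0,\qquad\int_0^1\eta_k(s)\frac{ds}s\le-k .
\]
In the $k$-th ball, define $\bA$ and $W$ as above, with profile $\eta_k$ and center $y_k$. Elsewhere put $\bA=\mathbf I$ and $W=1$. Both are smooth away from $0$, and $D_j(a^{ij}W)=0$ there. Hence $u=x_dW$ is a smooth positive solution in $B_1^+$, and $u(y_k)\le e^{-k}|y_k|$. Thus the radii below $\dd(y)$ cannot be omitted from \eqref{main1}, nor can the last term be omitted from \eqref{main2}.

\end{document}
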